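# Prime decompositions and elementary equivalence in 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It follows from work of Sela that closed hyperbolic 3-manifolds are distinguished from one another by the first-order theories of their fundamental groups. We prove that, for every closed orientable 3-manifold, this theory determines the prime summands other than $S^2\times S^1$, with the necessary exceptions of lens spaces and summands modeled on $\mathbb H^2\times\mathbb R$. In particular, it distinguishes all non-geometric graph manifolds, which finite quotients do not. The proof uses factor sets and the definability of ranks of centralizers, following Perin and Perez.

## 1 Introduction

Two groups are *elementarily equivalent*, written $G\equiv G'$, if they satisfy the same first-order sentences. Tarski asked whether non-abelian free groups of different finite ranks are elementarily equivalent. Sela [Sel06] and, independently, Kharlampovich and Myasnikov [KM06] showed that they are. The same classification problem can be posed for any class of groups, and Sela solved it for torsion-free hyperbolic groups (see also [GLS20]). The simplest case of his answer is the following.

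**Theorem 1.1** ([Sel09, §7]). *Two non-elementary torsion-free hyperbolic groups which split over no trivial or cyclic subgroup are elementarily equivalent if and only if they are isomorphic.*

Thus closed hyperbolic 3-manifolds with elementarily equivalent groups are homeomorphic, whereas all closed orientable surfaces of genus at least two have the same theory.

Perin [Perin11] described the elementary subgroups of torsion-free hyperbolic groups by expressing consequences of the shortening argument in first-order logic. Perez extended her method to groups containing $\mathbb Z^2$, using the fact that the rank of a centralizer is first-order.

**Theorem 1.2** ([Perez20]). *A toral relatively hyperbolic group is a tower over each of its elementarily embedded subgroups.*

In this paper we use their method on the classification problem for closed 3-manifold groups. These are in general not toral relatively hyperbolic, since the fibre of a Seifert piece has a non-abelian centralizer. Homomorphisms to 3-manifold groups and equations over them are studied in [GHL21, KV26]. As far as we know, the classification has not been carried out for non-geometric manifolds, or for general Seifert manifolds.

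Manifolds are connected, and homeomorphisms need not preserve orientation. The *irreducible summands* of a closed orientable 3-manifold are its prime summands other than $S^2\times S^1$.

**Main Theorem.** *Let $M$ and $N$ be closed orientable 3-manifolds with $\pi_1(M)\equiv\pi_1(N)$. Then there is a bijection $P\mapsto P'$ between their irreducible summands such that $\pi_1(P)\equiv\pi_1(P')$ for all $P$. Moreover, $P$ and $P'$ are homeomorphic unless both are lens spaces or both are modeled on $\mathbb H^2\times\mathbb R$.*

Both exceptions are needed, as shown by $L(5,1)$ and $L(5,2)$ and by the products $\Sigma_g\times S^1$ with $g\geq2$. The theorem contrasts with the profinite setting: there are non-homeomorphic Sol manifolds [Fun13] and graph manifolds [Wil18] whose groups have the same finite quotients.

Main Proposition C describes the ambiguity for $\mathbb H^2\times\mathbb R$, and Corollary 1.9 gives a converse for connected sums. There are two points we do not treat. We do not compare with one another the circle bundles of Euler number zero over non-orientable hyperbolic surfaces. We also do not decide whether $\pi_1(P)\equiv\pi_1(P)*\mathbb Z$ for non-geometric $P$.

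From Sela and Perin we take the use of a finite set to detect degenerate morphisms, and the observation that conjugacy on vertex groups is first-order (see the account in [And20]). From Perez we take the control of ranks. This prevents a torus from collapsing, which no finite list of inequations can do. We then show that a morphism obeying these constraints permutes the geometric pieces, and that it is an isomorphism on every hyperbolic or non-geometric summand. The last step is in the spirit of Wang's work on self-maps of non-zero degree [Wan93].

### 1.1 Factors, pieces, and trees

For the facts about 3-manifolds used here, including geometrization, see [AFW15, Chapters 1–2] and [Sco83]. In particular, closed orientable irreducible 3-manifolds with isomorphic groups are homeomorphic unless they are lens spaces.

Let $M$ be a closed orientable 3-manifold and let $G=\pi_1(M)$. We write $Z_G(\cdot)$ for centralizers.

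**Definition 1.3.** Write $G=A_1*\cdots*A_r*\mathbb F$, where $\mathbb F$ is free and the $A_i$ are the groups of the irreducible summands. A *factor* is a conjugate of some $A_i$. It is of *type I* if the summand is hyperbolic or non-geometric, and of *type II* if the summand is Seifert fibred or Sol.

Every factor has exactly one type. An infinite factor is the group of an aspherical manifold, so it is torsion-free. Factors are malnormal, and distinct factors intersect trivially. The centralizer of a non-trivial element of a factor lies in that factor, and all other non-trivial elements have cyclic centralizers.

**Definition 1.4.** To each factor $A$ which is not virtually solvable we associate a tree $T_A$. If the summand is geometric, $T_A$ is a point. Otherwise $T_A$ is dual to the geometric decomposition of the summand along tori and Klein bottles. The disjoint union $T$ of these trees is a forest on which $G$ acts, possibly with inversions. There are finitely many orbits of vertices and edges, and $A$ is the stabilizer of $T_A$.

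The stabilizer $G_v$ of a vertex is the group of a compact aspherical piece $M_v$. The boundary tori of $M_v$ correspond to the $G_v$-orbits of edges at $v$. The pointwise stabilizer $G_e$ of an edge is isomorphic to $\mathbb Z^2$. Its setwise stabilizer is either $G_e$ or a Klein bottle group containing $G_e$ with index two. Each vertex is *hyperbolic* or *Seifert*, and the following hold.

- **(T1)** If $v$ is hyperbolic, then $G_v$ is a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$. The map $e\mapsto G_e$ is a bijection from the edges at $v$ to the maximal non-cyclic abelian subgroups of $G_v$. Two such subgroups intersect trivially.
- **(T2)** If $v$ is Seifert, then $G_v$ has an infinite cyclic normal subgroup $F_v$, the *fibre*. The quotient $Q_v$ is the group of a compact hyperbolic 2-orbifold whose singularities are cone points. Non-trivial elements of $Q_v$ have cyclic centralizers. The map $e\mapsto G_e/F_v$ is a bijection from the edges at $v$ to the boundary subgroups of $Q_v$. These are maximal cyclic subgroups, and two of them intersect trivially.
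- **(T3)** If $u$ and $v$ are adjacent Seifert vertices, then $F_u\cap F_v=\{1\}$.

Each virtually solvable factor is virtually metabelian. Fix an even integer $n>0$ such that, in each of them, the $n$-th powers lie in a metabelian subgroup. Define
$$\omega(x,y)=\big[[x^n,y^n],[x^n,y^{2n}]\big].$$
This is a non-trivial word. The law $\omega=1$ holds in the virtually solvable factors, and in every group with an abelian subgroup of index at most two.

**Lemma 1.5.** *Let $g\in G\setminus\{1\}$.*

1. *The pointwise stabilizer of an arc in $T$ is cyclic if the arc has length two, and trivial if it has length three. A non-abelian subgroup fixes at most one vertex.*
2. *The group $G_e$ fixes no edge other than $e$, and $Z_G(G_e)=G_e$.*
3. *If $g\in F_v$, then $v$ is determined by $g$, and the normalizer of $\langle g\rangle$ is $G_v$. If $g$ lies in no fibre, then $Z_G(g)$ satisfies the law $\omega=1$.*
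4. *If $g$ lies in a factor $A$ of type I and $Z_G(g)$ is not cyclic, then $g^4$ centralizes a fibre or an edge group of $T_A$.*

*Proof.* Two distinct edges at $v$ have trivial common stabilizer if $v$ is hyperbolic, and common stabilizer $F_v$ if $v$ is Seifert. With (T3), this gives (1). It follows that $G_e$ fixes only the edge $e$, so its centralizer preserves $e$. Since the Klein bottle group is non-abelian, (2) follows.

If $g\in F_v$, then its fixed set in $T$ is the star of $v$. This gives the first part of (3). For the second part, we may assume that $g$ lies in a factor $A$ which is not virtually solvable.

If $g$ is hyperbolic on $T_A$, then $Z_G(g)$ acts on its axis by translations. The action is faithful by (1), so $Z_G(g)$ is cyclic. Otherwise, since $g$ lies in no fibre, its fixed set is a midpoint, an edge or a vertex. In the first two cases $Z_G(g)$ preserves an edge. In the last case it lies in some $G_v$, where it is either abelian or an extension of a cyclic group by a subgroup of $F_v$. In all cases it has an abelian subgroup of index at most two.

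In (4), $g$ is not hyperbolic on $T_A$, so $g^2$ fixes a vertex $v$. If $v$ is Seifert, then $g^4$ centralizes $F_v$. Suppose that $v$ is hyperbolic. If $g^2$ fixed no edge, its non-cyclic centralizer would lie in $G_v$, contradicting (T1). So $g^2$ lies in an edge group. ∎

**Definition 1.6.** Let $P$ be a closed orientable Seifert manifold with hyperbolic base. Then $\pi_1(P)$ is an extension of the base group $Q$ by $\mathbb Z$, on which $Q$ acts through its orientation character $\varepsilon$. The *Euler class* of $P$ is the class $c\in H^2(Q;\mathbb Z_\varepsilon)$ of this extension. The manifold $P$ is modeled on $\mathbb H^2\times\mathbb R$ if and only if $c$ has finite order.

If $m\neq0$ is prime to the orders of the cone points, let $P^{(m)}$ be the Seifert manifold with the same base and Euler class $mc$.

### 1.2 Proof of the main theorem

The main theorem rests on three propositions, proved in §4, §5 and §6.

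**Main Proposition A.** *Let $G=\langle\underline a\rangle$ be the group of a closed orientable 3-manifold, with $\underline a$ finite. There is a universal formula $\varphi_G(\underline x)$, satisfied by $\underline a$, with the following property. If $G\models\varphi_G(\underline b)$, then $\underline a\mapsto\underline b$ defines an endomorphism which maps each factor of type I isomorphically onto a factor of type I, and which permutes the conjugacy classes of these factors.*

**Main Proposition B.** *Let $G\equiv G'$ be groups of closed orientable 3-manifolds. There is a type-preserving bijection between their conjugacy classes of factors, under which corresponding factors of type I are isomorphic and corresponding factors of type II are elementarily equivalent.*

**Main Proposition C.** *Let $P$ and $P'$ be closed orientable Seifert manifolds with hyperbolic bases, and let $c$ be the Euler class of $P$.*

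1. *If $c$ has infinite order, then $\pi_1(P)\equiv\pi_1(P')$ if and only if $P'\cong P$.*
2. *If $c$ has finite order and $P$ has a singular fibre, then $\pi_1(P)\equiv\pi_1(P')$ if and only if $P'\cong P^{(m)}$ for some $m$.*
3. *If $c$ has finite order, $P$ has no singular fibre and $\pi_1(P)\equiv\pi_1(P')$, then $P'$ also has these two properties. Moreover, $P'$ is a product if and only if $P$ is.*

For Nil and Sol manifolds we use the following result.

**Theorem 1.7** ([Las13]). *Let $A$ be a virtually polycyclic group. Suppose that, for each subgroup $B$ of finite index, every central element of $B$ has a non-zero power in $[B,B]$. Then some first-order sentence determines $A$ up to isomorphism among finitely generated groups.*

*Proof of the Main Theorem.* Main Proposition B gives the bijection and settles the summands of type I. Let $P$ and $P'$ be corresponding summands of type II. If either group is finite, then the two groups are isomorphic, so assume that both are infinite.

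If either summand is Nil or Sol, Theorem 1.7 applies. Indeed, the finite-index subgroups of a Sol group have trivial centre. In a finite-index subgroup of a Nil group, a central element has a power in the commutator subgroup of a Heisenberg subgroup.

If $P$ is flat, then $\pi_1(P')$ satisfies a law, so $P'$ does not have a hyperbolic base and is therefore flat as well. The formula
$$\alpha(x):\quad\forall y\ [x,yxy^{-1}]=1$$
defines the translation subgroup of a flat manifold group. So $P$ and $P'$ have isomorphic holonomy groups. These distinguish the six closed orientable flat 3-manifolds.

In the remaining case both summands have hyperbolic bases, and we apply Main Proposition C. ∎

**Corollary 1.8.** *Let $M$ be closed, orientable and irreducible, and either hyperbolic or non-geometric. Then $G=\pi_1(M)$ embeds elementarily in every group elementarily equivalent to it, and it has no proper elementary subgroup. Two tuples of $G$ which satisfy the same formulas differ by an automorphism.*

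*Proof.* By Main Proposition A, the formula $\varphi_G$ defines the $\mathrm{Aut}(G)$-orbit of $\underline a$. So in the theory of $G$ it implies every formula satisfied by $\underline a$, which gives the first assertion. An elementary subgroup contains a tuple satisfying $\varphi_G$, and such a tuple generates $G$. Finally, if $\underline u$ satisfies the same formulas as $\underline w(\underline a)$, then $\underline u=\underline w(\underline b)$ for some $\underline b$ satisfying $\varphi_G$. ∎

The next corollary is the only place where we use Sela's preprint [Sel10]. There he proves that free products preserve elementary equivalence, and that $A*B\equiv A*B*\mathbb Z$ whenever $A$ and $B$ are non-trivial and not both of order two.

**Corollary 1.9.** *Let $M$ and $N$ be closed orientable 3-manifolds, each with at least two prime summands, and neither homeomorphic to $\mathbb{RP}^3\#\mathbb{RP}^3$. Then $\pi_1(M)\equiv\pi_1(N)$ if and only if their irreducible summands can be matched so that corresponding summands have elementarily equivalent groups.*

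*Proof.* Necessity is the Main Theorem. For sufficiency, add free factors $\mathbb Z$ until the numbers of summands $S^2\times S^1$ agree, and then replace the other factors one at a time. ∎

## 2 First-order logic

Let $G=\langle\underline a\mid\Sigma(\underline a)=1\rangle$ be finitely presented. A morphism $f:G\to G'$ *satisfies* a formula $\psi(\underline x)$ if $G'\models\psi(f(\underline a))$.

**Lemma 2.1.** *If $G\equiv G'$ and $G\models\psi(\underline a)$, then some morphism $G\to G'$ satisfies $\psi$.*

*Proof.* The sentence $\exists\underline x\ (\Sigma(\underline x)=1\wedge\psi(\underline x))$ holds in $G$, and hence in $G'$. ∎

**Remark 2.2** (Compare [Perin11, Lemma 5.18]). Let $\underline u$ and $\underline v$ be finite tuples in $G$, written as words in $\underline a$. The conditions "$f(\underline u)$ is not conjugate to $f(\underline v)$" and "no conjugate of $f(\underline u)$ centralizes $f(\underline v)$" are universal formulas in $f(\underline a)$.

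**Definition 2.3.** Let $\theta(x_1,x_2,x_3)$ be the universal formula which says that the $x_i$ commute, and that none of $x_1$, $x_2$, $x_1x_2$ is the square of an element commuting with all the $x_i$.

**Lemma 2.4** (Compare [Perez20, §2]).

1. *If $G\models\theta(b_1,b_2,b_3)$, then $\langle b_1,b_2\rangle$ is not cyclic.*
2. *Suppose that $D=Z_G(D)$ is free abelian of rank two or three. Then $\theta$ holds for any basis of $D$, where we put $b_3=1$ if the rank is two.*

*Proof.* The squares have index at most two in a cyclic group. So if $\langle b_1,b_2\rangle$ is cyclic, one of $b_1$, $b_2$, $b_1b_2$ is a square in it. This proves (1). In (2), these three elements are non-trivial in $D/D^2$. ∎

## 3 Discriminating sequences and $\mathbb R$-trees

In this section $H$ is a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$, with a finite generating set $S$. Solvable subgroups of $H$ are abelian, and $H$ has no non-trivial abelian normal subgroup.

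A sequence of morphisms $f_k:H\to L$ is *discriminating* if each $g\neq1$ lies in $\ker f_k$ for only finitely many $k$. We use the limiting construction of Bestvina [Bes88] and Paulin [Pau88], together with the following theorem.

**Theorem 3.1** (Morgan–Shalen [MS88]). *Every isometric action of $H$ on an $\mathbb R$-tree with abelian arc stabilizers has a global fixed point.*

If $L$ acts on a metric space $X$, put
$$\lambda_k=\inf_{x\in X}\max_{s\in S}d(x,f_k(s)x).$$
When $\lambda_k>0$, choose a basepoint $x_k$ at which this maximum is at most $2\lambda_k$. An ultralimit of the spaces $(X,d/\lambda_k,x_k)$ then carries an action of $H$ with no global fixed point.

**Lemma 3.2.** *Let $L$ act on a simplicial tree. Suppose that pointwise stabilizers of edges are abelian, and that those of arcs of length three are trivial. If $f_k:H\to L$ is discriminating, then $f_k(H)$ fixes a point for all large $k$.*

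*Proof.* Otherwise, pass to a subsequence along which $f_k(H)$ fixes no point. Then $\lambda_k\geq1/2$ by Serre's lemma. We may assume that $\lambda_k$ is bounded or tends to infinity. The ultralimit is an $\mathbb R$-tree. Suppose that $g,g'\in H$ fix a non-degenerate arc in it.

If $\lambda_k$ is bounded, then $f_k(g)$ and $f_k(g')$ fix a common edge for almost all $k$, so they commute.

If $\lambda_k\to\infty$, then they move the endpoints of a segment of length comparable to $\lambda_k$ by $o(\lambda_k)$. They therefore act on its middle part as translations of length $o(\lambda_k)$. Their commutator fixes the middle third, so it is trivial.

In both cases $[g,g']=1$, because the sequence is discriminating. This contradicts Theorem 3.1. ∎

**Lemma 3.3.** *Let $L$ be a torsion-free lattice in $\mathrm{PSL}_2(\mathbb C)$. Every discriminating sequence $f_k:H\to L$ has a subsequence which is constant up to conjugation in $L$.*

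*Proof.* Let $X=\mathbb H^3$, and suppose that $\lambda_k\to\infty$ along a subsequence. The ultralimit is again an $\mathbb R$-tree. Elements fixing an arc act as translations on the middle parts of the approximating segments, up to an error which tends to zero in the unscaled metric. So the images of any two commutators of such elements move the midpoint by amounts tending to zero. These images commute by the Margulis lemma, and hence so do the two commutators. Arc stabilizers are thus metabelian, hence abelian, contradicting Theorem 3.1.

So there are points $x_k$ moved a bounded distance by $f_k(S)$. They cannot go arbitrarily deep into a cusp of $\mathbb H^3/L$, since $f_k(H)$ is non-abelian for large $k$. After conjugating in $L$, we may assume that they lie in a compact subset of $\mathbb H^3$. There are then finitely many possibilities for $f_k|_S$. ∎

**Proposition 3.4.** *Let $G$ be the group of a closed orientable 3-manifold. There is a finite set $K\subseteq H\setminus\{1\}$ such that every morphism $H\to G$ whose kernel misses $K$ is an embedding into a hyperbolic vertex group. Up to conjugation, there are only finitely many embeddings $H\to G$.*

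*Proof.* It suffices to show that every discriminating sequence $f_k:H\to G$ has a subsequence which is constant up to conjugation, with image in a hyperbolic vertex group. Indeed, such a subsequence consists of embeddings, and a failure of either assertion would give a discriminating sequence with no such subsequence. We conjugate and pass to subsequences freely.

Apply Lemma 3.2 to the Bass–Serre tree of the prime decomposition. We may then assume that all images lie in one factor $A$. Since $H$ does not satisfy the law $\omega=1$, this factor is not virtually solvable. Apply Lemma 3.2 again to $T_A$. The images do not preserve an edge, for the same reason, so we may assume that they lie in one vertex group $G_v$.

Suppose that $v$ is Seifert. If $f_k(g)\in F_v$ for infinitely many $k$, then $g$ commutes with all its conjugates, so $g=1$. The induced sequence $H\to Q_v$ is therefore discriminating.

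The group $Q_v$ has a finite-index subgroup which is free or a closed orientable surface group, and hence fully residually free [Bau62]. Its preimages in $H$ have bounded index, so we may assume that they all equal one lattice $H_0$. We obtain a discriminating sequence from $H_0$ to a free group. This contradicts Lemma 3.2, since a free group acts freely on a tree.

So $v$ is hyperbolic, and Lemma 3.3 applies. ∎

**Remark 3.5.** A torsion-free Kleinian group isomorphic to $H$ is a lattice, and it has the same covolume by Mostow–Prasad rigidity. So if $G_u$ embeds in $G_v$, with $u$ and $v$ hyperbolic, then $\mathrm{vol}(M_u)\geq\mathrm{vol}(M_v)$. Equality holds only if the embedding is onto.

## 4 Morphisms which preserve the pieces

**Lemma 4.1.** *Let $Q$ and $Q'$ be groups of compact hyperbolic 2-orbifolds whose singularities are cone points, both closed or both with boundary. If $\eta:Q\to Q'$ has image of finite index $i$, then $|\chi(Q)|\geq i\,|\chi(Q')|$. If equality holds, then $\eta$ is injective.*

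*Proof.* Let $Q_0'\leq\eta(Q)$ be a finite-index subgroup which is the group of an orientable surface, and let $Q_0=\eta^{-1}(Q_0')$. Put $\delta=2$ in the closed case and $\delta=1$ otherwise. Computing from the underlying surface and the cone points, we get
$$|\chi(Q_0)|\geq b_1(Q_0)-\delta\geq b_1(Q_0')-\delta=|\chi(Q_0')|.$$
Since $[Q':Q_0']=i\,[Q:Q_0]$, this is the desired inequality.

If equality holds, then $Q_0$ is a free or orientable surface group isomorphic to $Q_0'$. The Hopf property shows that $\eta$ is injective on $Q_0$, which contains its kernel. ∎

Let $G$ and $T$ be as in §1.1. Choose sets $V$ and $E$ of representatives for the orbits of vertices and of unoriented edges.

- For each hyperbolic $v\in V$, let $K_v\subseteq G_v$ be given by Proposition 3.4.
- For each Seifert $v\in V$, choose a generator $h_v$ of $F_v$, and elements $x_v,y_v\in G_v$ which commute with $h_v$ and freely generate a free group.
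- For each $e\in E$, choose a basis $s_e,t_e$ of $G_e$.

**Definition 4.2.** An endomorphism $f$ of $G$ is *admissible* if the following hold.

- **(A1)** For hyperbolic $v\in V$, the kernel of $f$ misses $K_v$.
- **(A2)** For distinct hyperbolic $u,v\in V$ and each embedding $j:G_u\to G_v$, the morphisms $f|_{G_u}$ and $f\circ j$ are not conjugate.
- **(A3)** For Seifert $v\in V$, we have $f(h_v)\neq1$ and $\omega(f(x_v),f(y_v))\neq1$.
- **(A4)** For distinct Seifert $u,v\in V$, no conjugate of $f(h_u)$ commutes with both $f(x_v)$ and $f(y_v)$.
- **(A5)** For $e\in E$, we have $G\models\theta(f(s_e),f(t_e),1)$.
- **(A6)** For distinct $e,e'\in E$, no conjugate of $f(G_e)$ centralizes $f(G_{e'})$.

**Lemma 4.3.** *The identity is admissible. There is a universal formula $\varphi_G$ such that $G\models\varphi_G(\underline b)$ if and only if $\underline a\mapsto\underline b$ defines an admissible endomorphism.*

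*Proof.* By Proposition 3.4, only finitely many $j$ need to be considered in (A2). We obtain $\varphi_G$ from the relations of $G$, Remark 2.2 and Definition 2.3.

For the identity, (A1) and (A3) are clear. Condition (A2) holds because $G_u$ fixes only $u$, which is not in the orbit of $v$. For (A4), suppose that $gh_ug^{-1}\in F_{gu}$ commutes with $x_v$ and $y_v$. Then the non-abelian group $\langle x_v,y_v\rangle$ fixes $gu$ by Lemma 1.5(3), so $gu=v$, which is impossible. Conditions (A5) and (A6) follow from Lemmas 1.5(2) and 2.4. ∎

For the rest of this section, $f$ is admissible.

By (A1), $f$ embeds each hyperbolic vertex group in a hyperbolic vertex group. By (A3) and Lemma 1.5(3), it embeds each fibre $F_v$ in some fibre $F_w$, and then $f(G_v)\leq G_w$. In both cases $f(G_v)$ is non-abelian, so it fixes a unique vertex $\hat f(v)$. This vertex has the same type as $v$, and $\hat f(gv)=f(g)\hat f(v)$.

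Vertex groups are torsion-free. So (A5) and Lemma 2.4 show that $f$ is injective on edge groups.

**Lemma 4.4.** *The map $\hat f$ permutes the orbits of vertices. If $v$ is hyperbolic, then $f:G_v\to G_{\hat f(v)}$ is an isomorphism.*

*Proof.* Suppose that distinct Seifert vertices $u,v\in V$ have images in the same orbit. Then a conjugate of $f(h_u)$ lies in $F_{\hat f(v)}$. The elements $f(x_v)$ and $f(y_v)$ centralize a non-trivial element of this infinite cyclic normal subgroup of $G_{\hat f(v)}$, so they centralize all of it. This contradicts (A4).

Now let $u,v\in V$ be distinct hyperbolic vertices with $f(G_v)=G_{\hat f(v)}$. We claim that $\hat f(u)$ is not in the orbit of $\hat f(v)$. If $g\hat f(u)=\hat f(v)$, then
$$j(x)=(f|_{G_v})^{-1}\big(gf(x)g^{-1}\big)$$
defines an embedding $G_u\to G_v$ which violates (A2).

We conclude by induction on volume. Suppose that $\hat f$ permutes the orbits of hyperbolic vertices of volume less than $t$, and that $f$ induces isomorphisms on their groups. Let $u$ have volume $t$. By the claim and Remark 3.5, the vertex $\hat f(u)$ has volume exactly $t$, and $f(G_u)=G_{\hat f(u)}$. By the claim again, $\hat f$ is injective on the orbits of volume $t$. ∎

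**Lemma 4.5** (Compare the folding lemma in [Perez20, §1.1]). *The map $\hat f$ sends edges to edges, and it permutes the orbits of oriented edges.*

*Proof.* Let $e$ be an edge with endpoints $u$ and $v$. The group $f(G_e)\cong\mathbb Z^2$ fixes $\hat f(u)$ and $\hat f(v)$. These vertices therefore lie in the same component of $T$, and they are equal or adjacent by Lemma 1.5(1). Suppose that they are equal. Then $u$ and $v$ lie in the same orbit by Lemma 4.4.

If they are Seifert, then $f$ maps the rank two subgroup $F_uF_v$ of $G_e$ into a single fibre. This contradicts its injectivity on $G_e$.

If they are hyperbolic, write $v=gu$. Then $f(g)\in G_{\hat f(u)}=f(G_u)$. After multiplying $g$ on the right by an element of $G_u$, we may assume that $f(g)=1$. The edges $e$ and $g^{-1}e$ both contain $u$, and their groups have the same image. Since $f$ is injective on $G_u$, we get $g^{-1}e=e$. So $g$ inverts $e$, and $g^2$ is a non-trivial element of $G_e\cap\ker f$. This is again a contradiction.

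Thus $\hat f(e)$ is an edge, and $f(G_e)\leq G_{\hat f(e)}$. By (A6), $\hat f$ is injective on the orbits of unoriented edges, so it permutes them. It sends edges which are inverted by some element to edges of the same kind. Hence it permutes the inverted orbits and the non-inverted orbits separately, and so it permutes the orbits of oriented edges. ∎

It follows that $\hat f$ permutes the orbits of isolated vertices and the orbits of non-isolated vertices separately. For each $v$, it induces a bijection between the boundary tori of $M_v$ and those of $M_{\hat f(v)}$.

**Lemma 4.6.** *Let $v$ be a non-isolated Seifert vertex and let $w=\hat f(v)$. Then $f$ induces an isomorphism $Q_v\to Q_w$, which maps $G_e/F_v$ onto $G_{\hat f(e)}/F_w$ for each edge $e$ at $v$.*

*Proof.* Let $W$ be the cover of $M_w$ with fundamental group $f(G_v)$. These manifolds are aspherical, so $f$ induces a map $H_2(M_v)\to H_2(W)$.

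Since $f$ is injective on edge groups, this map sends the class of each boundary torus of $M_v$ to a non-zero multiple of the class of a boundary torus of $W$. These tori of $W$ are distinct, because they cover distinct boundary tori of $M_w$. As $\partial M_v$ is non-empty and null-homologous in $M_v$, the map $H_2(\partial W)\to H_2(W)$ is not injective. Hence $H_3(W,\partial W)\neq0$, and $W$ is compact.

So the image of $Q_v$ in $Q_w$ has finite index $i_v$, and Lemma 4.1 gives
$$|\chi(Q_v)|\geq i_v\,|\chi(Q_{\hat f(v)})|.$$
Multiply these inequalities over the orbits of non-isolated Seifert vertices, which $\hat f$ permutes. We find that every $i_v=1$ and that every inequality is an equality. By Lemma 4.1, $Q_v\to Q_w$ is an isomorphism. The last assertion holds because boundary subgroups are maximal cyclic. ∎

*Proof of Main Proposition A.* Let $\varphi_G$ be the formula of Lemma 4.3, and let $f$ be admissible. The hyperbolic factors are the groups of the isolated hyperbolic vertices, so Lemma 4.4 deals with them. Let $A$ be a non-geometric factor.

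By Lemmas 4.4 and 4.6, $f$ is injective on the vertex groups of $T_A$. We claim that $\hat f$ maps the edges at each vertex $v$ of $T_A$ bijectively to the edges at $\hat f(v)$. If $v$ is hyperbolic, this follows from (T1). If $v$ is Seifert, the isomorphism $Q_v\to Q_{\hat f(v)}$ maps boundary subgroups onto boundary subgroups and reaches each of their conjugacy classes, so it follows from (T2).

Thus $\hat f$ restricts to a covering of trees, and hence to an isomorphism $T_A\to T_B$ for some non-geometric factor $B$. An element of $A\cap\ker f$ therefore fixes every vertex of $T_A$. So $f$ embeds $A$ in $B$.

We next show that $m_v:=[G_{\hat f(v)}:f(G_v)]$ equals $1$ for each vertex $v$ of $T_A$. For every edge $e$ at $v$ we have
$$m_v=[G_{\hat f(e)}:f(G_e)].$$
Indeed, both sides equal $1$ if $v$ is hyperbolic, and both equal $[F_{\hat f(v)}:f(F_v)]$ if $v$ is Seifert. So $m_v$ is constant on $T_A$, and we are done if $T_A$ has a hyperbolic vertex.

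For any edge $e$ of $T$ joining Seifert vertices $u$ and $v$, put $n_e=[G_e:F_uF_v]$. This is finite by (T3). Following the image of $F_u$ through the isomorphism $G_e/F_v\to G_{\hat f(e)}/F_{\hat f(v)}$ gives
$$n_e=m_u\,n_{\hat f(e)}.$$
Since $\hat f$ permutes the finitely many orbits of such edges, $m_u=1$.

Finally, let $g\in B$ and let $v$ be a vertex of $T_A$. Then $g\hat f(v)=\hat f(v')$ for some vertex $v'$ of $T_A$. By Lemma 4.4, $v'=g'v$ for some $g'\in G$, and necessarily $g'\in A$. Hence $f(g')^{-1}g\in G_{\hat f(v)}=f(G_v)$, and so $f(A)=B$.

Every orbit of non-isolated vertices meets the image of $\hat f$. So the induced map on conjugacy classes of non-geometric factors is onto, and hence is a permutation. ∎

## 5 Factors from elementary equivalences

Let $G=\langle\underline a\rangle$ and $G'=\langle\underline a'\rangle$ be elementarily equivalent groups of closed orientable 3-manifolds.

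**Lemma 5.1.** *Every morphism $f:G\to G'$ satisfying $\varphi_G$ maps each factor of type I isomorphically onto a factor of type I. It induces a bijection between the conjugacy classes of such factors.*

*Proof.* Write $f(\underline a)=\underline w(\underline a')$. Applying Lemma 2.1 to the formula $\varphi_G(\underline w(\underline y))$ gives a morphism $g:G'\to G$ such that $g\circ f$ satisfies $\varphi_G$.

Let $A$ be a factor of $G$ of type I. By Main Proposition A, $g\circ f$ maps $A$ isomorphically onto a factor $B$. In particular $f(A)\cong A$ is freely indecomposable and not cyclic, so it lies in a factor $A'$ of $G'$. Its index in $A'$ is finite, since $H_3(A)\neq0$ and an infinite cover of a closed 3-manifold has trivial third homology.

The group $g(A')$ contains $B$ with finite index, so it equals $B$ by malnormality. The kernel of $g|_{A'}$ meets $f(A)$ trivially, so it is finite, and hence trivial. Since $g(f(A))=g(A')$, we get $f(A)=A'$. The two summands are then homeomorphic, so $A'$ is of type I.

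The induced map on conjugacy classes is injective, because this is true for $g\circ f$. A morphism such as $f$ exists by Lemma 2.1, so $G'$ has at least as many classes of factors of type I as $G$. By symmetry the numbers are equal. ∎

We now show that the factors of type II form a definable family. Fix $\ell>0$ divisible by the orders of all finite factors of $G$ and $G'$.

**Definition 5.2.** A finite tuple $\underline d$ of non-trivial elements of factors of type I is *complete* if it has the following property. Whenever $x\neq1$ lies in a factor of type I and has non-cyclic centralizer, $x^4$ commutes with a conjugate of some $d_i$.

This plays the role of toral completeness in [Perez20]. By Lemma 1.5(4), we obtain a complete tuple by taking a non-trivial element from each conjugacy class of fibres and of edge groups in the non-geometric factors. By Lemma 5.1, a morphism $G\to G'$ satisfying $\varphi_G$ sends complete tuples to complete tuples.

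Given $\underline d$, let $X(\underline d)$ be the set of $x\neq1$ such that either

- $x^\ell=1$, or
- $x$ centralizes a triple satisfying $\theta$, and $x^4$ commutes with no conjugate of any $d_i$.

Put $Y(x)=\{g:[x,gxg^{-1}]=1\}$.

**Lemma 5.3.** *Let $\underline d$ be a complete tuple in $G$ or in $G'$. The factors of type II are exactly the maximal members, under inclusion, of the family $\{Y(x):x\in X(\underline d)\}$.*

*Proof.* Let $x\in X(\underline d)$. If $x$ has finite order, it lies in a finite factor. Otherwise its centralizer is not cyclic, by Lemma 2.4. So $x$ lies in a factor, which is of type II because $\underline d$ is complete. In both cases $Y(x)$ is contained in this factor, by malnormality.

It remains to show that each factor $B$ of type II belongs to the family. If $x\neq1$ lies in an abelian normal subgroup of $B$, then $Y(x)=B$. So it suffices to find such an $x$ in $X(\underline d)$.

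If $B$ is finite, then it acts freely on $S^3$ and has non-trivial centre. Take $x$ central.

If $B$ is infinite, choose $x\neq1$ in the fibre if the base is hyperbolic, and in the centre of the Fitting subgroup if the summand is flat, Nil or Sol. In each case $x$ lies in a subgroup isomorphic to $\mathbb Z^2$. A maximal abelian subgroup of $B$ containing this subgroup is free abelian of rank two or three, and is its own centralizer. By Lemma 2.4, $x$ centralizes a triple satisfying $\theta$. The centralizer of $x^4$ lies in $B$, so it contains no conjugate of any $d_i$. ∎

*Proof of Main Proposition B.* Lemmas 2.1 and 5.1 deal with the factors of type I.

Choose a complete tuple $\underline d$ in $G$, written as words in $\underline a$. Only finitely many complete theories occur among the factors of type II of $G$ and $G'$. For each of them, choose a sentence $\sigma$ which belongs to it and to none of the others. Let $k_\sigma$ be the number of conjugacy classes of factors of $G$ of type II which satisfy $\sigma$.

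Consider the statement that, up to conjugation, exactly $k_\sigma$ maximal members of $\{Y(x):x\in X(\underline d)\}$ are subgroups satisfying $\sigma$. This is a first-order formula in $\underline a$, and it holds in $G$ by Lemma 5.3.

By Lemma 2.1, some $f:G\to G'$ satisfies $\varphi_G$ and all of these formulas. The tuple $f(\underline d)$ is complete. By Lemma 5.3, $G'$ also has exactly $k_\sigma$ classes of factors of type II satisfying $\sigma$, for each $\sigma$. ∎

## 6 Seifert fibrations and Euler classes

Let $P$, $Q$ and $c$ be as in Definition 1.6. Let $C_1,\dots,C_k$ be the cone groups of $Q$, of orders $p_1,\dots,p_k$. They represent the conjugacy classes of non-trivial maximal finite subgroups.

The usual description by Seifert invariants gives a presentation of abelian groups
$$H^2(Q;\mathbb Z_\varepsilon)=\langle y,x_1,\dots,x_k\mid p_ix_i=y\rangle.$$
Here $x_i$ restricts to a generator of $H^2(C_i;\mathbb Z)\cong\mathbb Z/p_i$, and to zero on the other cone groups. We use the following consequences.

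- The group has rank one, and $qy+\sum q_ix_i$ has finite order if and only if $q+\sum q_i/p_i=0$.
- The torsion subgroup is killed by the least common multiple of the $p_i$.
- An extension of $Q$ by $\mathbb Z_\varepsilon$ is torsion-free if and only if its class restricts to a generator on each $C_i$.

The next lemma extends a known phenomenon. For orientable bases, the manifolds $P$ and $P^{(m)}$ are the pairs of Hempel [Hem14], and their equivalence also follows from Oger's cancellation theorem [Oge83].

**Lemma 6.1.** *If $c$ has finite order, then $\pi_1(P)\equiv\pi_1(P^{(m)})$.*

*Proof.* Let $p$ be the least common multiple of the $p_i$. Since $pc=0$, the class $c$ is the Bockstein of a crossed homomorphism $\delta:Q\to(\mathbb Z/p)_\varepsilon$. Let $\rho:\mathbb Z\to\mathbb Z/p$ be reduction. Then
$$\pi_1(P^{(m)})\cong\{(t,g)\in\mathbb Z\rtimes_\varepsilon Q:\ m^{-1}\rho(t)=\delta(g)\}.$$

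Encode maps to finite sets by unary predicates. The displayed group is interpreted in the disjoint union of the structures $(\mathbb Z,+,m^{-1}\rho)$ and $(Q,\cdot,\varepsilon,\delta)$, by formulas which do not depend on $m$. Disjoint unions preserve elementary equivalence [FV59]. So it suffices to show that
$$(\mathbb Z,+,\rho)\equiv(\mathbb Z,+,m^{-1}\rho).$$

The group $\mathbb Z$ is an elementary subgroup of its profinite completion $\widehat{\mathbb Z}$ (see [EF72]), and the fibres of $\rho$ are definable with the parameter $1$. We may therefore replace $\mathbb Z$ by $\widehat{\mathbb Z}$ on both sides. The two structures are then isomorphic, by multiplication by a unit of $\widehat{\mathbb Z}$ congruent to $m$ modulo $p$. ∎

*Proof of Main Proposition C.* The "if" statements follow from Lemma 6.1 or are trivial. Suppose that $G=\pi_1(P)$ and $G'=\pi_1(P')$ are elementarily equivalent. Let $h$ and $h'$ generate their fibres, and let $Q'$ and $c'$ be the base group and Euler class of $P'$.

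The base groups have no non-trivial abelian normal subgroup. So the formula $\alpha$ of §1.2 defines the fibre in both $G$ and $G'$, and $Q$ and $Q'$ are interpreted by the same formulas. Their finite subgroups have bounded order. By Lemma 2.1, there is therefore a morphism $f:G\to G'$ such that

- $f(h)=(h')^m$ for some $m\neq0$, and
- the induced map $\bar f:Q\to Q'$ sends $C_1,\dots,C_k$ isomorphically onto representatives of the conjugacy classes of cone groups of $Q'$.

The first condition forces $\bar f$ to preserve the orientation characters, and it gives
$$\bar f^*c'=mc.$$
Symmetrically, we obtain $\bar g:Q'\to Q$ and $m'\neq0$ with $\bar g^*c=m'c'$.

Assume that $c$ has infinite order or that $k\geq1$. We claim that the image of $\bar f^*$ contains an element of infinite order. In the first case, $mc$ is one. In the second case, choose a class in $H^2(Q';\mathbb Z_\varepsilon)$ which restricts to a generator on $\bar f(C_1)$ and to zero on the other cone groups. Its pullback has the form $qy+q_1x_1$ with $q_1$ prime to $p_1$, so it has infinite order.

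A subgroup of infinite index in $Q'$ is virtually free, so its second cohomology is torsion. By the claim, $\bar f(Q)$ has finite index. Our assumption on $P$ passes to $P'$, by the second condition on $f$ and the equation $\bar f^*c'=mc$. So $\bar g(Q')$ has finite index as well. Applying Lemma 4.1 in both directions shows that $\bar f$ and $\bar g$ are isomorphisms.

Suppose that $c$ has infinite order. The automorphism $\bar g\circ\bar f$ acts by $\pm1$ on $H^2(Q;\mathbb Z_\varepsilon)$ modulo torsion, and it sends $c$ to $mm'c$. Hence $m=\pm1$, and $f$ is an isomorphism. This proves (1).

Suppose that $c$ has finite order and $k\geq1$. Since $G'$ is torsion-free, the class $mc=\bar f^*c'$ restricts to a generator on each $C_i$. So $m$ is prime to every $p_i$, and $G'\cong\pi_1(P^{(m)})$. This proves (2).

The first assertion of (3) follows by applying (1) and (2) with $P$ and $P'$ exchanged. A manifold as in (3) has Euler class zero. It is therefore a product if and only if its base is orientable, that is, if and only if its group has non-trivial centre. This is a first-order property. ∎
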